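# A short proof of the global hydrostatic approximation in a thin strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paicu, Zhang and Zhang proved that the rescaled Navier–Stokes system in a thin strip and its hydrostatic limit are globally well posed for small data analytic in the horizontal variable. They also proved convergence at rate $\varepsilon$, uniformly in time. We give a short proof of these results with the same spaces, smallness conditions and analytic weights. The nonlinearity is treated as a force that is integrable in time. One stability lemma then gives the global bound, existence, uniqueness and the hydrostatic limit. Our convergence estimate has an absolute constant and requires no vertical derivative of the data.

## 1. Introduction

On $S=\mathbb R\times(0,1)$ consider, for $\varepsilon\ge0$, the system

$$
\begin{cases}
\partial_tu+u\partial_xu+v\partial_yu-\varepsilon^2\partial_x^2u-\partial_y^2u+\partial_xp=0,\\
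\varepsilon^2(\partial_tv+u\partial_xv+v\partial_yv-\varepsilon^2\partial_x^2v-\partial_y^2v)+\partial_yp=0,\\
\partial_xu+\partial_yv=0,\qquad u=v=0\ \text{ at } y=0,1 .
\end{cases}\tag{1}
$$

For $\varepsilon>0$ this is the rescaled Navier–Stokes system with viscosity $\varepsilon^2$ in a strip of width $\varepsilon$. For $\varepsilon=0$ it is the hydrostatic Navier–Stokes system.

### Earlier work

The global theory for small analytic data is due to Paicu, Zhang and Zhang [PZZ, Theorems 1.1–1.3]. Following Chemin [C] (see also [CGP]), they let the radius of analyticity decrease at a rate determined by the solution. In their energy estimates this gains half a derivative on each of two factors. Every transport term is therefore split by Bony's decomposition and estimated in time-weighted Chemin–Lerner norms. This is done for the basic bound, for higher $x$-derivatives, for $\partial_yu$, and for the terms of the error equation. The argument is an a priori one; the construction of solutions is omitted.

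Aarach and Ngo [AN] use the same method for the primitive equations. Li and Yang [LY] give a direct energy method for a hyperbolic variant of (1), with an initial loss of radius. For convex data there are local-in-time results in Gevrey classes [GMV, WW]. I know of no simpler proof of the theorems of [PZZ] than the original one.

### Notation

Put
$$
v[u]=-\int_0^y\partial_xu\,dy',\qquad B(u,Z)=u\,\partial_xZ+v[u]\,\partial_yZ,\qquad \nabla_\varepsilon=(\varepsilon\partial_x,\partial_y).
$$
A field is *admissible* if it has the form $U=(u,\varepsilon v[u])$ with $\int_0^1u\,dy=0$. This expresses incompressibility and $v|_{y=0,1}=0$. The first components of $U,Z,W$ are written $u,z,w$. For $\varepsilon=0$ we identify $U$ with $u$.

Let $D=-i\partial_x$, and let $\hat f(\xi,y)$ be the Fourier transform in $x$. Let $\Delta_k=\varphi(2^{-k}|D|)$, $k\in\mathbb Z$, be the usual dyadic partition of unity, with $\varphi\ge0$ supported in $[3/4,8/3]$. All functions are assumed to be the sums of their blocks $\Delta_kf$. For $\frac12\le s\le\frac52$ set
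$$
\|f\|_s=\|f\|_{\mathcal B^s}=\sum_k2^{ks}\|\Delta_kf\|_{L^2(S)},\qquad
\|f\|_{\tilde L^p\mathcal B^s}=\sum_k2^{ks}\|\Delta_kf\|_{L^p_tL^2(S)} .
$$
For vectors these two norms are summed over the components. By Minkowski's inequality, the $\tilde L^p\mathcal B^s$ norm dominates the $L^p_t\mathcal B^s$ norm.

A *radius* is a nonnegative, nonincreasing, locally absolutely continuous function $r(t)$, possibly constant. We write $f_r=e^{r(t)|D|}f$. Given $a>0$, and with $\kappa=\pi^2/2$, set
$$
N_s(f)=\|e^{a|D|}f\|_s,\qquad
X_s(U;r)=\|e^{\kappa t}U_r\|_{\tilde L^\infty\mathcal B^s}+\|e^{\kappa t}\nabla_\varepsilon U_r\|_{\tilde L^2\mathcal B^s}.
$$
**An omitted index always means $s=\frac12$.** Time norms and integrals are taken over the interval under consideration.

### The result

**Theorem.** *There are absolute constants $c,C>0$ and $\lambda_0\ge1$ such that the following holds for every $a>0$.*

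**(A)** *Let $\varepsilon\ge0$ and $\lambda\ge\lambda_0$. Let $U_{\rm in}$ be admissible with $\lambda N(U_{\rm in})\le ca$. Then (1) has a global solution $U=(u,\varepsilon v)$ with datum $U_{\rm in}$, and the equation*
$$
r(t)=a-\lambda\int_0^t\|\partial_yU_r\|\,dt' \tag{2}
$$
*has a unique global solution. They satisfy*
$$
r\ge 3a/4,\qquad X(U;r)\le CN(U_{\rm in}).
$$
*On any interval $[0,T]$, $U$ is the only solution with this datum for which $X(U;b)<\infty$ for some constant $b>0$.*

**(B)** *Suppose in addition that $\varepsilon=0$ and $\lambda\ge\lambda_0N_{3/2}(u_{\rm in})$. Then*
$$
X_s(u;r)\le CN_s(u_{\rm in})\qquad(\tfrac12\le s\le\tfrac52).\tag{3}
$$
*If $u_{\rm in}$ satisfies the no-slip condition, then also*
$$
\|e^{\kappa t}(\partial_tu,\partial_y^2u)_r\|_{\tilde L^2\mathcal B^{3/2}}\le C\big(N_{3/2}(\partial_yu_{\rm in})+N(u_{\rm in})N_{5/2}(u_{\rm in})\big).\tag{4}
$$

**(C)** *Let $(U^\varepsilon,r_\varepsilon)$ be as in (A) with $\varepsilon>0$, and let $(u,r)$ be as in the first sentence of (B). The two values of $\lambda$ may differ. Put $\rho=r_\varepsilon+r-a\ge a/2$ and $W=U^\varepsilon-(u,\varepsilon v[u])$. Then*
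$$
X(W;\rho)\le C\big(N(W|_{t=0})+\varepsilon N_{3/2}(u_{\rm in})+\varepsilon^2N_{5/2}(u_{\rm in})\big).\tag{5}
$$

This contains the three theorems of [PZZ].

- We have $\|\partial_yU_r\|=\|\partial_yu_r\|+\varepsilon\|\partial_xu_r\|$. So $r(t)|\xi|$ is exactly their weight $\Psi=(a-\lambda\eta)|\xi|$ when $\varepsilon>0$, and their weight $\Phi=(a-\lambda\theta)|\xi|$ when $\varepsilon=0$. Their decay rate $\mathfrak K$ is at most $\kappa$. In $\mathcal B^{1/2}$ their condition $\partial_x\int_0^1u_{\rm in}\,dy=0$ is equivalent to $\int_0^1u_{\rm in}\,dy=0$. Thus (A) with $\lambda=\lambda_0$ gives their Theorem 1.1 and the first part of their Theorem 1.2.
- For $\lambda=\lambda_0(1+N_{3/2}(u_{\rm in}))$, our hypothesis is their condition $N(u_{\rm in})\le c_2a/(1+N_{3/2}(u_{\rm in}))$. Then (B) gives the rest of their Theorem 1.2, after using $N(u_{\rm in})\le ca$ in (4), as they do. The no-slip condition on $u_{\rm in}$ is implicit there. It is necessary for (4), which makes each $\Delta_ku$ continuous in time with values in $L^2_xH^1_{0,y}$.
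- Their Theorem 1.3 uses the radius $a-\mu(\eta+\theta)$ with $\mu\ge\lambda$. This is at most $\rho$, so (5) implies their estimate.

### What is new

The main contribution is the proof. Each term of the nonlinearity is controlled by one $x$-derivative and one $y$-derivative, so by (2)
$$
\|B(u,U)_r\|\le C\|\partial_yU_r\|\,\|\partial_xU_r\|=C\lambda^{-1}|\dot r|\,\|\partial_xU_r\| .
$$
The linear Stokes flow controls $|\dot r|\,\|\partial_xU_r\|$ in $L^1_t$. The nonlinearity is therefore absorbed as a force, for all $\varepsilon\ge0$ at once. No paraproducts or trilinear estimates are needed.

The proof also gives more. It constructs the solution and the radius. In (C), no assumption on $\partial_yu_{\rm in}$ is needed, the constant is absolute, and the error decays exponentially.

The ingredients have precedents. The solution-dependent radius is Chemin's [C, CGP]. Kukavica and Vicol [KV] and Ignatova and Vicol [IV] used, for the Prandtl equations, the fact that a decreasing radius gains a full derivative in $\ell^1$-type norms. The paper [IV] also obtains the radius by compactness from approximate solutions. Lemma 2 is a version of the classical product law in Besov spaces [BCD]. All the estimates we use are proved below.

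## 2. Three estimates

From now on $C$ denotes absolute constants, independent of $\lambda_0$ and $c$. Finitely many times we require $\lambda_0$ to be large or $c$ to be small. Let $\Pi_n$ be the projection onto $|\xi|\le n$, with $\Pi_\infty=1$.

Fix $\varepsilon\ge0$. Let $H$ be the closed subspace of admissible fields in $L^2(S)^2$, and let $P$ be the orthogonal projection onto it. Let $V\subset H$ consist of the fields with $\nabla_\varepsilon U\in L^2$ that vanish at $y=0,1$. The closed, densely defined form $\|\nabla_\varepsilon U\|_{L^2}^2$ on $V$ defines a self-adjoint operator $A$ in $H$. Both $P$ and $A$ commute with Fourier multipliers in $x$. Poincaré's inequality gives $A\ge\pi^2>9$, so
$$
\|A^\alpha e^{-tA}\|_{H\to H}\le Ct^{-\alpha}e^{-9t}\qquad(\alpha=\tfrac12,1).\tag{6}
$$

We understand the equation
$$
\partial_tU+AU=PF\tag{7}
$$
block by block: $\Delta_kF\in L^1_{\rm loc}L^2$, and $\Delta_kU$ is given by Duhamel's formula. This is equivalent to the weak formulation with test fields in $V$. We use two standard consequences of the spectral theorem:

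- $\Delta_kU$ belongs to $C_tH\cap L^2_{\rm loc}V$ and satisfies the energy identity.
- If $\Delta_kU(0)\in V$ and $\Delta_kF\in L^2_{\rm loc}L^2$, then $\partial_t\Delta_kU$ and $A\Delta_kU$ belong to $L^2_{\rm loc}H$.

System (1) is (7) with $F=-B(u,U)$. As usual, testing with divergence-free fields removes the pressure, and de Rham's theorem recovers it.

Define
$$
E_s(U;r)=X_s(U;r)+\int e^{\kappa t}|\dot r|\,\|\partial_xU_r\|_s\,dt .
$$

**Lemma 1 (linear estimate).** *For every radius $r$, a solution of (7) satisfies*
$$
E_s(U;r)\le C_0\Big(\|U_r(0)\|_s+\int e^{\kappa t}\|F_r\|_s\,dt\Big)\tag{8}
$$
*with an absolute constant $C_0$. Put $\delta=1/(2C_0)$. Suppose that the right side of (8) is finite and that*
$$
\|F_r\|_s\le\delta|\dot r|\,\|\partial_xU_r\|_s+\beta(t)\|\partial_yU_r\|_s+h(t),\qquad\|\beta\|_{L^2_t}\le\delta.\tag{9}
$$
*Then $E_s(U;r)\le2C_0\big(\|U_r(0)\|_s+\int e^{\kappa t}h\,dt\big)$.*

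*Proof.* Let $Y=e^{\kappa t}\Delta_kU_r$, and put
$$
q=\|Y\|_{L^2},\qquad g=\|\nabla_\varepsilon Y\|_{L^2},\qquad f=e^{\kappa t}\|\Delta_kF_r\|_{L^2}.
$$
We have $\partial_tY+|\dot r||D|Y+AY=\kappa Y+e^{\kappa t}P\Delta_kF_r$ and $\kappa q^2\le g^2/2$. The energy identity gives
$$
\tfrac12(q^2)'+\tfrac34 2^k|\dot r|q^2+\tfrac12g^2\le fq .
$$
Drop $g$, divide by $\sqrt{q^2+\nu}$, integrate, and let $\nu\downarrow0$. This yields
$$
q(t)+\tfrac342^k\int_0^t|\dot r|q\,dt'\le m:=q(0)+\int f\,dt .
$$
Integrating the undivided inequality now gives $\int g^2\le q(0)^2+2m\int f\le2m^2$. Multiplying the bounds for $\sup q$, $2^k\int|\dot r|q$ and $\|g\|_{L^2_t}$ by $2^{ks}$ and summing proves (8).

Under (9), Cauchy–Schwarz gives $\int e^{\kappa t}\|F_r\|_s\le\delta E_s+\int e^{\kappa t}h$. Since $E_s$ is finite by (8), the first term can be absorbed. ∎

**Lemma 2 (product estimate).** *Let $r$ be a radius and let $u|_{y=0}=0$. Then*
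$$
\|B(u,Z)_r\|\le C\big(\|\partial_yu_r\|\,\|\partial_xZ_r\|+\|\partial_xu_r\|\,\|\partial_yZ_r\|\big),\tag{10}
$$
$$
\|B(u,u)_r\|_s\le CQ_s,\qquad Q_s:=\|\partial_yu_r\|\,\|\partial_xu_r\|_s+\|\partial_xu_r\|\,\|\partial_yu_r\|_s,\tag{11}
$$
$$
\|e^{\kappa t}B(u,u)_r\|_{\tilde L^2\mathcal B^{3/2}}\le C\big(X(u;r)X_{5/2}(u;r)+X_{3/2}(u;r)^2\big).\tag{12}
$$

*Proof.* Write $[f](\xi)=e^{r|\xi|}\|\hat f(\xi,\cdot)\|_{L^2_y}$. Integration in $y$ gives
$$
\|\hat u(\xi)\|_{L^\infty_y}\le\|\widehat{\partial_yu}(\xi)\|_{L^2_y},\qquad
\|\widehat{v[u]}(\xi)\|_{L^\infty_y}\le\|\widehat{\partial_xu}(\xi)\|_{L^2_y}.
$$
Since $e^{r|\xi|}\le e^{r|\xi'|}e^{r|\xi-\xi'|}$, it follows that
$$
[B(u,Z)]\le C\big([\partial_yu]*[\partial_xZ]+[\partial_xu]*[\partial_yZ]\big).
$$
Cauchy–Schwarz on each dyadic annulus gives $\|[f]\|_{L^1}\le C\|f_r\|$. If $|\xi|\ge\frac342^k$, then one of $\xi'$ and $\xi-\xi'$ has modulus at least $\frac382^k$, and so meets only blocks of index $j\ge k-2$. Young's inequality therefore gives
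$$
\big\|\varphi(2^{-k}|\xi|)\,([f]*[g])\big\|_{L^2}\le C\sum_{j\ge k-2}\big(\|f_r\|\,\|\Delta_jg_r\|_{L^2}+\|g_r\|\,\|\Delta_jf_r\|_{L^2}\big).
$$
Multiply by $2^{ks}$ and sum, using $\sum_{k\le j+2}2^{ks}\le C2^{js}$. This proves (10) and (11).

For (12), take $f=\partial_yu$ and $g=\partial_xu$. Before summing, multiply by $e^{\kappa t}$ and take the $L^2_t$ norm, placing the factor with $f$ in $L^2_t$ and the factor with $g$ in $L^\infty_t$. ∎

**Lemma 3 (stability).** *There is an absolute constant $\gamma>0$ with the following property. Let $U,Z$ be admissible and vanish at $y=0,1$. Suppose that $W=U-Z$ solves (7) with*
$$
F=G-\Pi_m\big(B(u,U)-B(z,Z)\big),\qquad m\le\infty .
$$
*Let $\rho$ be a radius for which $e^{\kappa t}\big(\|B(u,U)_\rho\|+\|B(z,Z)_\rho\|\big)$ is integrable and*
$$
\|\partial_yU_\rho\|+\|\partial_yZ_\rho\|\le\gamma|\dot\rho|,\qquad\int\|\partial_xZ_\rho\|^2dt\le\gamma^2.\tag{13}
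$$
*Then*
$$
E(W;\rho)\le C\Big(\|W_\rho(0)\|+\int e^{\kappa t}\|G_\rho\|\,dt\Big).
$$

*Proof.* We may assume that the right side is finite. We have
$$
B(u,U)-B(z,Z)=B(w,W)+B(w,Z)+B(z,W).
$$
By (10) and $\|\partial_yW_\rho\|\le\|\partial_yU_\rho\|+\|\partial_yZ_\rho\|$,
$$
\|F_\rho\|\le C\big(\|\partial_yU_\rho\|+\|\partial_yZ_\rho\|\big)\|\partial_xW_\rho\|+C\|\partial_xZ_\rho\|\,\|\partial_yW_\rho\|+\|G_\rho\| .
$$
If $C\gamma\le\delta$, this is (9), and Lemma 1 applies. ∎

## 3. Global bounds

Assume the hypotheses of (A), and write $N_s=N_s(U_{\rm in})$. For $n\ge1$ consider the truncated problem
$$
\partial_tU+AU=-P\Pi_nB(u,U),\qquad U(0)=\Pi_nU_{\rm in}.\tag{14}
$$

For no-slip fields with frequencies in $|\xi|\le n$, (10) gives
$$
\int_0^Te^{\kappa t}\|B(u,Z)\|\,dt\le Cn\sqrt T\,X(U;0)X(Z;0).
$$
By (8) and the contraction principle, (14) has a local solution $U=\Pi_nU$, which continues as long as $\|U(t)\|$ stays bounded. For this solution (2) is an ordinary differential equation, Lipschitz in $r\le a$ with the locally integrable constant $\lambda ne^{an}\|\partial_yU\|$. So (2) is solvable on the same interval. Since the frequencies are bounded, all norms of $U$ used below are finite on compact subintervals.

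**The basic bound.** Take $\lambda_0\ge2/\gamma$. As long as $r\ge0$, Lemma 3 applies with $Z=0$, $G=0$ and $\rho=r$. It gives $E(U;r)\le CN$. Then (2) and Cauchy–Schwarz give
$$
a-r(t)\le\lambda\|e^{-\kappa t}\|_{L^2_t}X(U;r)\le C\lambda N\le a/4
$$
if $c$ is small. Thus $r$ never reaches $0$, the solution is global, and on $[0,\infty)$
$$
r\ge3a/4,\qquad E(U;r)\le CN,\qquad\int e^{\kappa t}\|B(u,U)_r\|\,dt\le CN.\tag{15}
$$
The last bound follows from the second, by (10) and (2).

**Higher regularity.** Now let $\varepsilon=0$ and $\lambda\ge\lambda_0N_{3/2}$. By (2),
$$
Q_s=\lambda^{-1}|\dot r|\,\|\partial_xu_r\|_s+\|\partial_xu_r\|\,\|\partial_yu_r\|_s .
$$
For $\lambda_0$ large, (11) thus gives the first inequality in (9), with $h=0$ and $\beta=C\|\partial_xu_r\|$. On any interval $[0,T]$ where $\|\beta\|_{L^2_t}\le\delta$, Lemma 1 gives $E_s(u;r)\le CN_s$ for all $s\in[\frac12,\frac52]$.

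Cauchy–Schwarz in $k$ gives $\|f\|_{3/2}^2\le\|f\|\,\|f\|_{5/2}$. With Poincaré's inequality this yields
$$
\|\partial_xu_r\|^2\le C\|\partial_yu_r\|\,\|\partial_xu_r\|_{3/2}=C\lambda^{-1}|\dot r|\,\|\partial_xu_r\|_{3/2}.
$$
On such an interval, therefore,
$$
\|\beta\|_{L^2_t}^2\le CE_{3/2}(u;r)/\lambda\le CN_{3/2}/\lambda\le C/\lambda_0\le\delta^2/4 .
$$
By continuity in $T$, the condition $\|\beta\|_{L^2_t}\le\delta$ never fails. Hence on $[0,\infty)$
$$
E_s(u;r)\le CN_s,\qquad\int\|\partial_xu_r\|^2dt\le C/\lambda_0,\qquad\int e^{\kappa t}Q_{3/2}\,dt\le CN_{3/2}.\tag{16}
$$
The last bound follows from the first two and the formula for $Q_s$.

## 4. Proof of (A) and (3)

**Comparing two solutions.** Let $U$ and $Z$ solve (14) on $[0,T)$ with cutoffs $m$ and $n$, where $n\le m\le\infty$. Suppose that $X(U;b)+X(Z;b)\le K$ for a constant $b>0$, and that
$$
\sigma:=K\min(1,\sqrt T)/b
$$
is below a small absolute constant. We claim that
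$$
X(U-Z;b/4)\le C(K+K^2/b)\,e^{-nb/4}.\tag{17}
$$

Take
$$
\rho(t)=\frac b2-\frac1\gamma\int_0^t\big(\|\partial_yU_b\|+\|\partial_yZ_b\|\big)dt' .
$$
The integral is at most $\sigma b$, so $b/4\le\rho\le b/2$. The inequality $\|\partial_xf_{3b/4}\|\le Cb^{-1}\|f_b\|$ and (10) give
$$
\int\|\partial_xZ_\rho\|^2dt\le C\sigma^2,\qquad
\int e^{\kappa t}\big(\|B(u,U)_{3b/4}\|+\|B(z,Z)_{3b/4}\|\big)dt\le CK^2/b .
$$
So Lemma 3 applies with $G=(\Pi_n-\Pi_m)B(z,Z)$. Both $G$ and $(U-Z)(0)$ have frequencies $|\xi|\ge n$. Lowering their radius from $3b/4$ to $\rho$ gains the factor $e^{-nb/4}$. This proves (17).

**Uniqueness.** Take $n=m=\infty$, so that the right side of (17) is zero. Apply it on successive intervals of a fixed length, short enough to make $\sigma$ small.

**Existence.** Let $(U^n,r_n)$ be the solutions from Section 3. By (15), for $c$ small, (17) applies with $T=\infty$, $b=a/2$ and $K=CN$. So $U^n$ converges to some $U$ in the norm $X(\,\cdot\,;a/8)$. By (10), $\Pi_nB(u^n,U^n)\to B(u,U)$ in $L^1_t\mathcal B^{1/2}$. Hence $U$ solves (1) with datum $U_{\rm in}$.

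**The radius.** By (2) and (15), $\dot r_n$ is bounded in $L^2_t$. Along a subsequence, $r_n$ converges locally uniformly to a function $r\ge3a/4$. For each fixed $L$ and $T$,
$$
\Pi_L\partial_yU^n_{r_n}\to\Pi_L\partial_yU_r\quad\text{in }L^1(0,T;\mathcal B^{1/2}).
$$
To pass to the limit in (2), it remains to show that $Y=(1-\Pi_L)U^n_{r_n}$ satisfies
$$
\int_0^T\|\partial_yY\|\,dt\to0\quad\text{as }L\to\infty,\text{ uniformly in }n.\tag{18}
$$

We have $\|Y\|^2\le L^{-1}\|\partial_xU^n_{r_n}\|\,\|\partial_yU^n_{r_n}\|$, so (15) gives $\int\|Y\|^2dt\le CN/L$. For $t>\tau>0$, use Duhamel's formula from time $t-\tau$. Since $r_n$ is nonincreasing, (6) gives
$$
\|\partial_yY(t)\|\le C\tau^{-1/2}\|Y(t-\tau)\|+C\int_{t-\tau}^t(t-t')^{-1/2}\|B(u^n,U^n)_{r_n}(t')\|\,dt' .
$$
Integrate this over $(\tau,T)$, and use Cauchy–Schwarz on $(0,\tau)$. By (15),
$$
\int_0^T\|\partial_yY\|\,dt\le C\sqrt{TN/(\tau L)}+CN\sqrt\tau .
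$$
The choice $\tau=L^{-1/2}$ proves (18). Thus $(U,r)$ satisfies (2).

The solution of (2) is unique. Indeed, $\|e^{b|D|}\partial_yU\|$ is nondecreasing in $b$, so any two solutions satisfy $\frac d{dt}(r-\tilde r)^2\le0$.

Finally, along a further subsequence, each block of $U^n_{r_n}$ and of $\partial_yU^n_{r_n}$ converges in $L^2(S)$ for almost every $t$. Substitute $|\dot r|=\lambda\|\partial_yU_r\|$ in $E_s$ and apply Fatou's lemma. This shows that $(U,r)$ satisfies (15), and also (16) under the hypotheses of (B). Part (A) and estimate (3) follow. ∎

## 5. Time derivatives of the hydrostatic solution

In this section $\varepsilon=0$ and $(u,r)$ is as in (B). Write $v=v[u]$, $F=-B(u,u)$ and $Jf=\int_0^yf\,dy'$.

**Lemma 4.** *For $f$ in the domain of $A$,*
$$
\|\partial_y^2f\|_{L^2}\le C\|Af\|_{L^2},\qquad\|JAf\|_{L^2}\le C\|A^{1/2}f\|_{L^2}^{1/2}\|Af\|_{L^2}^{1/2}.
$$

*Proof.* The distribution $Af+\partial_y^2f$ annihilates all test functions with zero vertical mean. It is therefore independent of $y$; call it $q(x)$. Testing against a fixed bump function in $y$ shows that $q\in L^2(\mathbb R)$.

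Two integrations by parts give $\int_0^1y(1-y)\partial_y^2f\,dy=-2\int_0^1f\,dy=0$. Hence $q=6\int_0^1y(1-y)Af\,dy$, which proves the first bound.

Since $Af$ has zero vertical mean, we also have $q=\partial_yf|_{y=1}-\partial_yf|_{y=0}$. Thus
$$
JAf=-\partial_yf+(1-y)\,\partial_yf|_{y=0}+y\,\partial_yf|_{y=1}.
$$
The second bound follows from the first and from $\|g\|_{L^\infty_y}^2\le C\|g\|_{L^2_y}\|g\|_{H^1_y}$ with $g=\partial_yf$. ∎

**Proof of (4).** Assume that the right side is finite. By (12), (3) and $N_{3/2}^2\le NN_{5/2}$,
$$
\|e^{\kappa t}F_r\|_{\tilde L^2\mathcal B^{3/2}}\le CNN_{5/2}.
$$
Let $Y=e^{\kappa t}\Delta_ku_r$. Since $Y(0)\in V$, we may pair its equation with $AY$. The term containing $|\dot r|$ is nonnegative, and $\kappa\|\partial_yY\|_{L^2}^2\le\frac12\|AY\|_{L^2}^2$. Therefore
$$
\frac d{dt}\|\partial_yY\|_{L^2}^2+\frac12\|AY\|_{L^2}^2\le2\|e^{\kappa t}\Delta_kF_r\|_{L^2}^2 .
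$$
Integrate, take square roots, and sum with weights $2^{3k/2}$. This bounds $\|e^{\kappa t}Au_r\|_{\tilde L^2\mathcal B^{3/2}}$ by the right side of (4). Lemma 4 and $\partial_tu=PF-Au$ complete the proof of (B). ∎

For (C) we use instead a bound in $L^1_t$, which needs no assumption on $\partial_yu_{\rm in}$:
$$
\int_0^\infty e^{\kappa t}\big(\|(\partial_tv)_r\|+\|\partial_yu_r\|_{3/2}\big)dt\le CN_{3/2}.\tag{19}
$$

To prove it, note that by (6) and Lemma 4 the operators $\partial_ye^{-tA}$ and $JAe^{-tA}$, from $H$ to $L^2$, have norm at most
$$
\omega(t)=C(t^{-1/2}+t^{-3/4})e^{-9t}.
$$
Since $\omega$ is integrable, we may apply $J$ to Duhamel's formula and differentiate, block by block:
$$
\partial_tJu=JPF(t)-JAe^{-tA}u_{\rm in}-\int_0^tJAe^{-(t-t')A}PF(t')\,dt' .
$$
Now $v=-\partial_xJu$ and $r$ is nonincreasing. Together with Duhamel's formula for $\partial_yu$, this gives
$$
\|(\partial_tv)_r\|+\|\partial_yu_r\|_{3/2}\le C\Big(\|F_r(t)\|_{3/2}+\omega(t)N_{3/2}+\int_0^t\omega(t-t')\|F_r(t')\|_{3/2}\,dt'\Big).
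$$
The function $e^{\kappa t}\omega$ is integrable because $\kappa<9$. Also $\int e^{\kappa t}\|F_r\|_{3/2}\,dt\le CN_{3/2}$ by (11) and (16). This proves (19).

## 6. Proof of (C)

Here $N_s=N_s(u_{\rm in})$ and $v=v[u]$, while $A$, $P$ and $V$ refer to the given $\varepsilon>0$. Note that $\rho(0)=a$, $\rho\le\min(r,r_\varepsilon)$ and $|\dot\rho|=|\dot r|+|\dot r_\varepsilon|$.

We compare $U^\varepsilon$ with the low-frequency part of the hydrostatic solution. Put
$$
\Pi=\Pi_{1/\varepsilon},\qquad z=\Pi u,\qquad Z=\Pi(u,\varepsilon v).
$$
Since $\varepsilon|\xi|\le1$ on the range of $\Pi$, the definition of $v$ and Poincaré's inequality give
$$
\|\partial_xZ_r\|\le2\|\partial_xu_r\|,\qquad\|\partial_yZ_r\|\le2\|\partial_yu_r\|.\tag{20}
$$
We also use the bound
$$
\|(1-\Pi)f\|\le C\varepsilon\|f\|_{3/2},\tag{21}
$$
which holds block by block.

**The residual.** The first component of a field in $V$ is a valid test function for the hydrostatic equation. Hence $Z$ solves $\partial_tZ+AZ=P(R-B(z,Z))$, where
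$$
R=\Big(B(z,z)-\Pi B(u,u),\ \ \varepsilon B(z,\Pi v)+\varepsilon\Pi(\partial_tv-\partial_y^2v)\Big)-\varepsilon^2\partial_x^2Z .
$$
We estimate its terms in the norm $\|(\cdot)_r\|$.

- We have $B(z,z)-\Pi B(u,u)=(1-\Pi)B(u,u)-B(u-z,u)-B(z,u-z)$. By (10), (11) and (21), each of these terms is at most $C\varepsilon Q_{3/2}$.
- We have $\|\partial_xv_r\|\le C\|\partial_xu_r\|_{3/2}$ and $\|\partial_yv_r\|\le C\|\partial_yu_r\|_{3/2}$. By (10), $\varepsilon B(z,\Pi v)$ is at most $C\varepsilon Q_{3/2}$.
- Both $\varepsilon\partial_y^2v=-\varepsilon\partial_x\partial_yu$ and $\varepsilon^2\partial_x^2Z$ are at most $C\varepsilon\|\partial_yu_r\|_{3/2}$. For the second, use $\varepsilon|\xi|\le1$, (20) and Poincaré's inequality.

Thus (16) and (19) give
$$
\int e^{\kappa t}\|R_r\|\,dt\le C\varepsilon\int e^{\kappa t}\big(Q_{3/2}+\|(\partial_tv)_r\|+\|\partial_yu_r\|_{3/2}\big)dt\le C\varepsilon N_{3/2}.
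$$

**Stability.** Apply Lemma 3 to $U^\varepsilon$ and $Z$, with $m=\infty$ and $G=-R$. Its integrability hypothesis follows from (15) for the two solutions, together with (10) and (20). By (2), (20) and (16),
$$
\|\partial_yU^\varepsilon_\rho\|+\|\partial_yZ_\rho\|\le\frac2{\lambda_0}|\dot\rho|,\qquad\int\|\partial_xZ_\rho\|^2dt\le\frac C{\lambda_0}.
$$
So (13) holds for $\lambda_0$ large, and
$$
X(U^\varepsilon-Z;\rho)\le C\big(N((U^\varepsilon-Z)|_{t=0})+\varepsilon N_{3/2}\big).\tag{22}
$$

**High frequencies.** The remaining part is $Y=(1-\Pi)(u,\varepsilon v)$. Use (21) for its first component. For the second, use $\|\Delta_kv\|_{L^2}\le C2^k\|\Delta_ku\|_{L^2}$ and $\partial_yv=-\partial_xu$. With Poincaré's inequality and (3), this gives
$$
N(Y|_{t=0})\le C\varepsilon N_{3/2},\qquad X(Y;\rho)\le C\varepsilon N_{3/2}+C\varepsilon^2N_{5/2}.
$$
The last term comes only from the entry $\varepsilon^2(1-\Pi)\partial_xv$ of $\nabla_\varepsilon Y$. Since $W=(U^\varepsilon-Z)-Y$, these bounds and (22) prove (5). ∎
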